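\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[On the complexity of fillability in dimension 3]{On the complexity of Lagrangian and symplectic fillability in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two basic problems in contact topology are to decide whether a Legendrian knot has an exact Lagrangian filling, and whether a contact $3$-manifold has a symplectic filling. We prove that it is NP-hard to decide whether a Legendrian knot in $\R^3$ bounds a Lagrangian disk, or any orientable exact Lagrangian surface. We deduce that Stein, exact and strong fillability of closed contact $3$-manifolds are NP-hard. The proof extends the interlacing construction with which Bourgeois and Connolly produced torsion in linearized Legendrian contact homology.
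\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An exact Lagrangian filling of a Legendrian knot $\Lambda$ in $(\R^3,\xi_{\rm std})$ is an embedded exact Lagrangian surface in the symplectization whose only end is a positive cylinder over $\Lambda$. When the surface can be taken to be a disk, $\Lambda$ is called \textit{Lagrangian slice}. Asking which knots have a filling is the relative version of asking which contact $3$-manifolds bound a symplectic manifold. Most known fillings are \textit{decomposable}: they are found by pinching a front until it becomes an unlink \cite{EHK,BST}. Fillings are ruled out by means of the classical invariants \cite{Cha}, or by means of linearized Legendrian contact homology (LCH) \cite{Che}, which recovers the homology of a filling \cite{E,DR}.

These tools settle the question for several classes of knots. Hayden and Sabloff \cite{HS} showed that every positive knot has a fillable Legendrian representative, and Cornwell, Ng and Sivek \cite{CNS} listed the Lagrangian slice knot types with at most $14$ crossings. The general decision problem is much less understood. Legendrian isotopy is decidable by work of Dynnikov and Prasolov \cite{DP}, but for fillability we know of no algorithm and of no earlier lower bound. In smooth topology, NP-hardness is known for the genus of a knot in a $3$-manifold \cite{AHT} and for the $4$-ball Euler characteristic of a link \cite{MRST}. The latter result, due to de Mesmay, Rieck, Sedgwick and Tancer, is the closest to ours. It uses links with an unbounded number of components, and it concerns the optimization of an Euler characteristic. For an orientable Lagrangian filling there is nothing to optimize, since the genus is prescribed by the Thurston-Bennequin invariant.

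Our first result shows that mere existence is hard, already for knots and for disks. Throughout, a Legendrian knot is given by a front diagram. A \textit{formula} is an instance of the NP-complete problem 3-SAT \cite{K}, that is, a conjunction of clauses each of which is a disjunction of three literals.

\begin{Thm}\label{thm:knots}
There is a polynomial time algorithm which assigns to a formula $\varphi$ with $m$ clauses a front with $O(m^2)$ crossings and cusps, representing a Legendrian knot $\Lambda_\varphi$ with $\tb=-1$ and $\rot=0$, such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\Lambda_\varphi$ bounds a decomposable Lagrangian disk;
\item if $\varphi$ is not satisfiable, then $\Lambda_\varphi$ has no orientable exact Lagrangian filling.
\end{enumerate}
In particular, Lagrangian sliceness and the existence of an orientable exact Lagrangian filling are NP-hard, with or without the requirement that the filling be decomposable.
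\end{Thm}

The same holds for Lagrangian concordance and for fillings of any fixed genus, see Corollary~\ref{cor:variants}. Under the exponential time hypothesis \cite{IPZ}, the size bound also excludes algorithms running in time $2^{o(\sqrt{c})}$ on fronts with $c$ crossings and cusps.

Every closed cooriented contact $3$-manifold can be described by a contact $(\pm1)$-surgery diagram \cite{DG}. With this input, we obtain the corresponding statement for contact manifolds.

\begin{Thm}\label{thm:manifolds}
Let $M_\varphi$ be the result of contact $(+1)$-surgery on $(S^3,\xi_{\rm std})$ along $\Lambda_\varphi$. If $\varphi$ is satisfiable, then $M_\varphi$ is Stein fillable. Otherwise, $M_\varphi$ is not strongly fillable. In particular, Stein, exact and strong fillability of closed contact $3$-manifolds are NP-hard.
\end{Thm}

These are lower bounds only, and we do not know whether the problems are decidable. Our argument also does not determine whether $\Lambda_\varphi$ is smoothly slice, or whether $M_\varphi$ is tight, when $\varphi$ is not satisfiable.

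The method comes from the work of Bourgeois and Connolly \cite{BC} on torsion in LCH. They interlace a Legendrian unknot with two strands of a knot. The new crossings form a small complex whose differential depends on the augmentation of the knot, and a connected sum turns the resulting link back into a knot. A related clasp appears in the work of Lipshitz and Ng \cite{LN}. We interlace two groups of strands with each other, and find that LCH becomes large if both groups carry nonzero homology. On the other hand, the interlacing disappears as soon as one of the groups is pinched. An interlacing therefore forbids a filling from making two given choices at once. We apply this to knots which bound several disks, with one knot for each clause of $\varphi$.

\section{Linearized Legendrian contact homology and fillings}
\label{sec:background}

\subsection{Fronts}
\label{sec:fronts}

We write the front of a Legendrian tangle as a word, read from left to right, with the strands over each value of $x$ numbered from the top. The letter $\sigma_i$ is a crossing of the strands $i$ and $i+1$. The letter $\ell_i$ is a left cusp which creates these two strands, and $r_i$ is a right cusp which joins them. When more strands are present than a word requires, it acts on the top ones unless we say otherwise. We denote by $T\sqcup T'$ the tangle $T$ placed above $T'$, and by $\overline{T}$ the reflection of $T$ in a vertical line.

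The symbol $\simeq$ stands for Legendrian isotopy relative to the ends. The first two Reidemeister moves are
\begin{gather}
\ell_{i+1}\sigma_i r_{i+1}\simeq 1\simeq \ell_i\sigma_{i+1}r_i, \label{eq:R1}\\
\sigma_i\sigma_{i+1}r_i\simeq r_{i+1},\qquad \sigma_{i+1}\sigma_i r_{i+1}\simeq r_i, \label{eq:R2}
\end{gather}
together with the reflections of \eqref{eq:R2}.

A \textit{block} is a set of consecutive strands. If a block $A$ lies immediately above a block $B$, an \textit{exchange} of $A$ and $B$ is a word in which each strand of $A$ crosses each strand of $B$ once, and nothing else happens. For two blocks of two strands, this is the word
$$
X=\sigma_2\sigma_1\sigma_3\sigma_2 .
$$
An \textit{$N$-fold interlacing} of $A$ and $B$ consists of $N$ successive exchanges of these blocks. By the second and third Reidemeister moves, a tangle placed on one of the blocks can be slid through an exchange.

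The \textit{$2$-copy} $T^{(2)}$ is the union of $T$ and of a small vertical translate of $T$. Under this operation a crossing becomes $X$, while the cusps become
$$
\ell^{(2)}=\ell_1\ell_1\sigma_2 \qquad\text{and}\qquad r^{(2)}=\sigma_2r_1r_1\simeq\sigma_2r_3r_1 .
$$

\begin{Lem}\label{lem:retract}
Let $t$ be a component of a tangle $T$ which joins the left boundary to the right boundary. In $T^{(2)}$, join the two left ends of $t^{(2)}$ by a left cusp. The result is isotopic to $(T\setminus t)^{(2)}$, followed by a left cusp in the position of the two right ends of $t^{(2)}$.
\end{Lem}

\begin{proof}
We retract the cusp along $t$. It passes the crossings by \eqref{eq:R2}. At a right cusp of $t$ we use $\ell_1r^{(2)}\simeq r_1\simeq\ell_3r^{(2)}$, which follows from \eqref{eq:R1}, and we continue along the other branch. At a left cusp of $t$ we use the reflected relations.
\end{proof}

\subsection{Chekanov-Eliashberg DGA}
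\label{sec:DGA}

We work over $\Z/2\Z$, and we will not need gradings. A front is \textit{simple} if all its right cusps lie on one vertical line, at its right end. Any front can be made simple by pushing the right cusps to the right with the moves \eqref{eq:R2}. This changes nothing to the left of the first right cusp.

For a simple front, the Chekanov-Eliashberg DGA $(\A,\partial)$ has the following description \cite{N}. The algebra $\A$ is freely generated by the crossings and the right cusps. Fix a generic value of $x$ and two strands $i$ and $j$ over it, with $i$ above $j$. Consider the half-disks bounded by the vertical segment from $i$ to $j$ and by two paths in the front, which run to the left, meet only at a common left cusp, and have only convex corners. Let $W_x(i,j)\in\A$ be the sum, over these half-disks, of the product of their corners in counterclockwise order. We set $W_x(i,j)=0$ if $i$ is not above $j$. If the strands $u$ and $v$ meet at a generator $q$, and $u$ is above $v$ at a value $x$ just to the left of $q$, then
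$$
\partial q=\begin{cases} W_x(u,v) & \text{if $q$ is a crossing},\\ 1+W_x(u,v) & \text{if $q$ is a right cusp}.\end{cases}
$$

The elements $W_x(i,j)$ can be computed from left to right, as in the bordered DGA of Sivek \cite{S}. Let strands keep their names through crossings, and write $W$ and $W'$ for the values before and after a singular point. At a left cusp with upper branch $u$ and lower branch $v$, we have $W'(u,v)=1$, the other entries involving $u$ or $v$ vanish, and the old entries are unchanged. At a crossing $q$ as above, $W'(u,v)=W'(v,u)=0$ and
\begin{equation}\label{eq:recursion}
\begin{aligned}
W'(i,v)&=W(i,v)+W(i,u)\,q &&\text{for $i$ above the crossing},\\
W'(u,j)&=W(u,j)+q\,W(v,j) &&\text{for $j$ below the crossing},
\end{aligned}
\end{equation}
while the other entries are unchanged. The additional terms count the half-disks with a corner at $q$.

\subsection{Linearized LCH}
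\label{sec:LCH}

An \textit{augmentation} is a unital algebra map $\eps:\A\to\Z/2\Z$ with $\eps\circ\partial=0$. Let $C$ be the vector space spanned by the generators of $\A$. Define a linear map $\lin:\A\to C$ by $\lin(q)=q$ on generators and by
\begin{equation}\label{eq:lin}
\lin(ww')=\eps(w)\lin(w')+\eps(w')\lin(w).
\end{equation}
Then $\partial^\eps q=\lin(\partial q)$ is a differential on $C$, and its homology is $LCH^\eps(\Lambda)$.

An augmentation also gives a matrix $d=(\eps(W_x(i,j)))_{i,j}$ for each generic $x$. These matrices form a Morse complex sequence in the sense of \cite{H}. For a block $A$, we denote by $d_A$ the square submatrix indexed by $A$.

\begin{Lem}\label{lem:blocks}
We have $d_A^2=0$ for every block $A$. The dimension $h(A)$ of the homology of $d_A$ has the following properties.
\begin{enumerate}
\item It is unchanged by a left cusp or a crossing outside $A$.
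\item It is unchanged by a crossing of two strands of $A$, and by a left cusp whose two branches are added to $A$.
\item If $A$ is the disjoint union of blocks $A'$ and $A''$, then $h(A)\le h(A')+h(A'')$.
\end{enumerate}
\end{Lem}

\begin{proof}
A left cusp adds an acyclic direct summand to $d$. At a crossing $q$ we have $d(u,v)=\eps(\partial q)=0$. Hence \eqref{eq:recursion} says that $d$ is conjugated by the involution $1+\eps(q)E_{uv}$, where $E_{uv}$ is the matrix unit. By induction, $d^2=0$. Since $d$ is triangular and the strands of $A$ are consecutive, $d_A^2$ is a submatrix of $d^2$, so it vanishes.

In case (1), the matrix $d_A$ does not change. In case (2), it is conjugated or it acquires an acyclic summand. In case (3), the upper block spans a subcomplex whose quotient is the complex of the lower block.
\end{proof}

\subsection{Lagrangian fillings}
\label{sec:fillings}

We use two constraints on an exact Lagrangian filling $L$ of a Legendrian knot $\Lambda$. First, if $L$ is orientable of genus $g$, then by \cite{Cha}
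\begin{equation}\label{eq:tb}
\tb(\Lambda)=2g-1\qquad\text{and}\qquad\rot(\Lambda)=0.
\end{equation}
Second, $L$ induces an augmentation $\eps_L$ \cite{EHK}, and the Seidel isomorphism \cite{E,DR} gives
\begin{equation}\label{eq:seidel}
\dim LCH^{\eps_L}(\Lambda)=\dim H_*(L;\Z/2\Z).
\end{equation}
The existence of a filling of a given topological type depends only on the Legendrian isotopy class of $\Lambda$.

A \textit{pinch} is the insertion of $r_i\ell_i$ in a front. It changes the number of components by at most one, and we call it a \textit{splitting} if this number increases. Thus, if $k$ successive pinches increase the number of components by $k$, they are all splittings. We write $\Lambda\leadsto\Lambda'$ if $\Lambda'$ is obtained from $\Lambda$ by Legendrian isotopies and splittings. A \textit{standard unlink} is a split union of copies of the unknot $\ell_1r_1$, up to Legendrian isotopy. The pair of nested unknots $\ell_1\ell_2r_2r_1$ is an example.

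There are three types of elementary exact Lagrangian cobordisms \cite{EHK,BST}. An isotopy gives a cylinder, a pinch gives a saddle with the pinched link at its negative end, and a split standard unknot bounds a disk. A cobordism is decomposable if it is a concatenation of these. If $\Lambda$ is a knot and $\Lambda\leadsto U$ for a standard unlink $U$, we obtain a tree of pairs of pants capped off by disks. So $\Lambda$ bounds a decomposable Lagrangian disk.

\subsection{Connected sums and doubles}
\label{sec:sums}

The tangle $Z=\ell_2\sigma_1\sigma_3r_2$ joins its two left ends to each other, and likewise its two right ends. Inserting it on two adjacent strands from different components of a link merges these components. We call this operation a \textit{connected sum}. It is undone by a splitting, because
$$
(\ell_2\sigma_1r_2)(\ell_2\sigma_3r_2)\simeq 1
$$
by \eqref{eq:R1}.

The \textit{double} $D(\Gamma)$ of a Legendrian link $\Gamma$ is obtained from $\Gamma^{(2)}$ by inserting a full twist $\sigma_1^2$ on the two copies of each component. It has twice as many components as $\Gamma$. As a Legendrian satellite, its isotopy class depends only on that of $\Gamma$, and not on where the twists are inserted (\cite{NT}, see also \cite[Section~2.3]{NR}). The use of full twists to pinch a satellite, as in the next lemma, is found in the work of Guadagni, Sabloff and Yacavone \cite{GSY}.

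\begin{Lem}\label{lem:double}
The double of a standard unlink is a standard unlink. Moreover, $\Gamma\leadsto\Gamma'$ implies $D(\Gamma)\leadsto D(\Gamma')$.
\end{Lem}

\begin{proof}
By \eqref{eq:R2} we have $\sigma_1r^{(2)}\simeq r_2r_1$ and $\ell^{(2)}\sigma_1\simeq\ell_1\ell_2$. The double of the unknot is therefore $\ell^{(2)}\sigma_1^2r^{(2)}\simeq\ell_1\ell_2r_2r_1$, which proves the first claim.

For the second claim, it suffices to treat one splitting. It involves two strands of one component of $\Gamma$, which give four strands of $D(\Gamma)$. Place the twist of this component on the upper two. Between its two crossings, pinch the inner pair of strands and then the outer pair. This replaces $\sigma_1^2$ by
$$
\sigma_1\,r_2r_1\,\ell_1\ell_2\,\sigma_1\;\simeq\;\sigma_1^2\,r^{(2)}\,\ell^{(2)}\,\sigma_1^2 .
$$
The two new cusps of $\Gamma'$ lie on different components, so each of these components receives one full twist, and we have obtained $D(\Gamma')$. The two pinches have added two components, so both are splittings.
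\end{proof}

\section{Hardness of Lagrangian fillability}
\label{sec:knots}

\subsection{Constraints from interlaced strands}
\label{sec:interlacing}

We first compute the differential of the crossings in one exchange.

\begin{Lem}\label{lem:exchange}
Consider an exchange of a block $A$ with the block $B$ below it, in a simple front. Let $q_{ab}$ be the crossing of $a\in A$ and $b\in B$, and let $W$ and $W'$ denote the half-disk counts before and after the exchange. Then
$$
W'(a,a')=W(a,a'),\qquad W'(b,b')=W(b,b'),\qquad W'(b,a)=0
$$
for all $a,a'\in A$ and $b,b'\in B$, and
\begin{equation}\label{eq:exchange}
\partial q_{ab}=W(a,b)+\sum_{a'\in A}W(a,a')\,q_{a'b}+\sum_{b'\in B}q_{ab'}\,W(b',b).
\end{equation}
\end{Lem}

\begin{proof}
At each crossing of the exchange, we apply \eqref{eq:recursion} with $u\in A$ and $v\in B$. A term is only ever added to an entry whose first index is $u$ or whose second index is $v$. Hence the entries in $B\times A$ are zero throughout. Every term added to an entry in $A\times A$ or in $B\times B$ has a factor from $B\times A$, so these entries are constant.

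The entry $(a,b)$ gains the term $W(a,a')q_{a'b}$ when $b$ crosses a strand $a'$ below $a$. It gains the term $q_{ab'}W(b',b)$ when $a$ crosses a strand $b'$ above $b$. All these crossings precede $q_{ab}$, which gives \eqref{eq:exchange}.
\end{proof}

\begin{Ex}\label{ex:BC}
Let $A=\{a,a'\}$, and let $B=\{b\}$ be the upper strand of an unknot which has not yet met any other strand. Then \eqref{eq:exchange} reads $\partial q_{ab}=W(a,a')q_{a'b}$ and $\partial q_{a'b}=0$. This is the complex used in \cite[Section~3.2]{BC}. There the coefficients are integers and $\eps(W(a,a'))=\pm(n-1)$, which creates torsion.
\end{Ex}

In \cite{BC}, the augmentation is chosen to vanish on the new crossings. We must deal with all augmentations at once. We do so by repeating the interlacing, since the rest of the front can only cancel a bounded part of the resulting homology.

\begin{Prop}\label{prop:interlacing}
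Suppose that a simple front of $\Lambda$ contains an $N$-fold interlacing of two blocks $A$ and $B$, which have $k$ strands in total. Then, for every augmentation $\eps$,
$$
\dim LCH^\eps(\Lambda)\ \ge\ N\,h(A)\,h(B)-3k^2 .
$$
\end{Prop}

\begin{proof}
Write $C=C_1\oplus C_2\oplus C_3$, where the summands are spanned by the generators before, within and after the interlacing. Let $\A_1\subset\A$ be the subalgebra generated by $C_1$. Let $W$ denote the half-disk counts just before the interlacing, which belong to $\A_1$. Note that $\partial^\eps(C_1)\subset C_1$.

For $z\in C_2$, write $\partial^\eps z=\partial_2z+e(z)$ with $\partial_2z\in C_2$ and $e(z)\in C_1$. By Lemma~\ref{lem:exchange}, the coefficients $W(a,a')$ and $W(b',b)$ are the same elements of $\A_1$ for all $N$ exchanges, the roles of $A$ and $B$ being swapped each time. The first term of \eqref{eq:exchange} lies in $\A_1$ for the first exchange, and it vanishes for the others. It follows that the image of $e$ lies in the span of the vectors $\lin W(i,j)$ with $i,j\in A\cup B$, so $e$ has rank at most $k^2$. It also follows that $(C_2,\partial_2)$ is a direct sum of $N$ complexes, one for each exchange. Up to swapping $A$ and $B$, each of them is given by
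$$
\partial_2q_{ab}=\sum_{a'\in A}d_A(a,a')\,q_{a'b}+\sum_{b'\in B}d_B(b',b)\,q_{ab'} .
$$
This is the tensor product of the complex of $B$ with the dual of the complex of $A$. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
\dim\ker\partial_2-\dim\im\partial_2=N\,h(A)\,h(B).
\end{equation}

We now consider the half-disk counts just after the interlacing. The entries with both indices in $A\cup B$ lie in $\A_1$ by Lemma~\ref{lem:exchange}, and so do the entries with no index in $A\cup B$. Each crossing $q$ of the interlacing, between strands $u$ and $v$, defines a $k\times k$ matrix $1+qE_{uv}$. Let $P$ be the product of these matrices from left to right, and let $P'$ be their product in the opposite order. By \eqref{eq:recursion}, if the strand $i$ is above $A\cup B$, the row $(W(i,j))_{j\in A\cup B}$ gets multiplied on the right by $P$. If $j$ is below $A\cup B$, the column $(W(i,j))_{i\in A\cup B}$ gets multiplied on the left by $P'$.

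Therefore the differential of any generator of $C_3$ lies in the algebra generated by $\A_1$, by $C_3$ and by the entries of $P$ and $P'$. Let $S\subset C_2$ be the span of the images of these entries under $\lin$, so that $\dim S\le 2k^2$. By \eqref{eq:lin}, the projection of $\partial^\eps(C_3)$ to $C_2$ is contained in $S$.

The space $V=\ker\partial_2\cap\ker e$ consists of cycles of $\partial^\eps$, and it has dimension at least $\dim\ker\partial_2-k^2$. Projecting to $C_2$, we see that every boundary contained in $V$ belongs to $\im\partial_2+S$. Hence the image of $V$ in $LCH^\eps(\Lambda)$ has dimension at least $\dim\ker\partial_2-\dim\im\partial_2-3k^2$, and we conclude by \eqref{eq:kunneth}.
\end{proof}

\subsection{Construction of a clause}
\label{sec:clause}

Our basic piece is the tangle
$$
Y=\ell_2\sigma_1\sigma_3\sigma_2,
$$
which turns one pair of strands into two pairs. Closing either pair makes it trivial. Indeed, by \eqref{eq:R2} and \eqref{eq:R1},
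\begin{equation}\label{eq:Yleft}
Yr_1\simeq\ell_2\sigma_3r_2\simeq1,\qquad Yr_3\simeq\ell_2\sigma_1r_2\simeq1 .
\end{equation}
Since $\ell_1X\simeq\ell_3$ and $\ell_3X\simeq\ell_1$, reflecting \eqref{eq:Yleft} gives
\begin{equation}\label{eq:Yright}
\ell_1X\overline{Y}\simeq1,\qquad \ell_3X\overline{Y}\simeq1 .
\end{equation}

We use $Y$ in two ways. First, set
$$
J^-=\ell_2\,Y,\qquad J^+=X\,\overline{Y}\,r_2 .
$$
The tangle $J=J^-J^+$ has one strand at each end and five strands in the middle. In $J^-$, the left end is joined to the middle strand $3$, the strand $1$ to $4$, and the strand $2$ to $5$. In $J^+$, the right end is joined to the strand $1$, the strand $2$ to $3$, and the strand $4$ to $5$. Thus $J$ is a single arc. We call the middle pairs $\{1,2\}$ and $\{3,4\}$ its \textit{bands}. By \eqref{eq:Yleft} and \eqref{eq:Yright}, pinching either band turns $J^-$ into $\ell_2$ and $J^+$ into $r_2$.

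Second, set
$$
O^-=\ell^{(2)}\,\sigma_1^2\,Y,\qquad O^+=X\,\overline{Y}\,r^{(2)} .
$$
The closed front $O^-O^+$ has six strands in the middle. They are joined as $(1,4)$, $(2,6)$, $(3,5)$ in $O^-$, and as $(2,3)$, $(4,6)$, $(1,5)$ in $O^+$. So this front is a knot, which runs through the middle strands in the order $1,5,3,2,6,4$, in alternating directions. In particular, each of the pairs $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ consists of oppositely oriented strands. Pinching the first or the second pair turns $O^-$ into $\ell^{(2)}\sigma_1^2$ and $O^+$ into $r^{(2)}$.

Finally, let $T^\pm=J^\pm\sqcup J^\pm\sqcup I$, where $I$ is a single horizontal strand. A clause will be represented by the knot
$$
O^-\,(T^-T^+)^{(2)}\,O^+ .
$$
We call the eleven strands between $T^-$ and $T^+$ a \textit{packet}. A packet is divided into seven blocks, namely four bands and three single strands.

\begin{Rem}
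The tangles above are modelled on the knot $9_{46}$ and its two ribbon disks. Tying the bands of this knot into copies of itself is the iterated doubling used in knot concordance by Cochran, Harvey and Leidy \cite{CHL}. With a single level we would have only two choices per clause, and we would encode 2-SAT, which is solvable in polynomial time.
\end{Rem}

\subsection{Construction of the knot $\Lambda_\varphi$}
\label{sec:construction}

Let $\varphi$ be a formula with $m\ge1$ clauses, and let $N$ be an odd positive integer. We repeat one literal in each clause, so that every clause has four literals. We stack $m$ packets, and we label the four bands of the $j$th packet with the four literals of the $j$th clause.

Consider a word which reverses the order of the packets by exchanging any two of them exactly once. Write each exchange of packets as a sequence of exchanges of their bands and single strands. Whenever two bands labelled with opposite literals are exchanged, replace this exchange by an $N$-fold interlacing. Call the resulting word $\beta$. Since $N$ is odd, $\beta$ still takes packets to packets and preserves the order within each of them.

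With $T^{\sqcup m}$ denoting a stack of $m$ copies of $T$, we define
$$
T_\varphi=(T^-)^{\sqcup m}\,\beta\,(T^+)^{\sqcup m},\qquad
L_\varphi=(O^-)^{\sqcup m}\;T_\varphi^{(2)}\;(O^+)^{\sqcup m}.
$$
The tangle $T_\varphi$ consists of three arcs per clause, each joining the left boundary to the right boundary. We call the upper two the \textit{$J$-arcs} of the clause. The link $L_\varphi$ has one component per clause. Between $T_\varphi^{(2)}$ and $(O^+)^{\sqcup m}$, we perform a connected sum on the strands $6j$ and $6j+1$, for $j=1,\ldots,m-1$. The result is a knot $\Lambda_{\varphi,N}$, and we set
$$
\Lambda_\varphi=\Lambda_{\varphi,49}.
$$
For fixed $N$, this front has $O(m^2)$ crossings and cusps, and it can be written down in polynomial time.

\subsection{Building the Lagrangian disk}
\label{sec:disk}

\begin{Prop}\label{prop:disk}
If $\varphi$ is satisfiable, or if $N=1$, then $\Lambda_{\varphi,N}\leadsto U$ for a standard unlink $U$.
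\end{Prop}

\begin{proof}
We choose one band in each packet. If $\varphi$ is satisfiable, we fix a satisfying assignment and choose bands labelled with true literals. If $N=1$, any choice will do. In both cases, any two chosen bands are exchanged only once in $\beta$.

Undoing the connected sums gives $\Lambda_{\varphi,N}\leadsto L_\varphi$. For each clause, let $t$ be the $J$-arc which does not contain the chosen band. Pinch the two copies of $t$ between $O^-$ and $T_\varphi^{(2)}$. By \eqref{eq:Yleft}, the new right cusp turns $O^-$ into $\ell^{(2)}\sigma_1^2$. By Lemma~\ref{lem:retract}, the new left cusp retracts along $t$, erasing it. By \eqref{eq:Yright}, it then turns $O^+$ into $r^{(2)}$. Let $T_0$ be the tangle $T_\varphi$ with these $m$ arcs erased. We have reached the link
$$
(\ell^{(2)}\sigma_1^2)^{\sqcup m}\;T_0^{(2)}\;(r^{(2)})^{\sqcup m}=D(\Gamma),
\qquad\text{where}\quad \Gamma=\ell_1^{\sqcup m}\;T_0\;r_1^{\sqcup m}.
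$$
The link $\Gamma$ has $m$ components, so $D(\Gamma)$ has $2m$. As we used $m$ pinches, we get $L_\varphi\leadsto D(\Gamma)$.

Each component of $\Gamma$ contains two bands, one of which is chosen. Pinch the other one just after $J^-$. The new right cusp turns $J^-$ into $\ell_2$. The new left cusp slides through what remains of $\beta$ by \eqref{eq:R2}, erasing the band, and then turns $J^+$ into $r_2$. Each clause now consists of the cusps $\ell_1\ell_2$, followed by a block of four strands and by the cusps $r_2r_1$. Only chosen bands remain, so any two of these blocks undergo a single exchange. We can therefore slide the left cusps through all the exchanges. This leaves $m$ stacked copies of $\ell_1\ell_2r_2r_1$, which form a standard unlink $U_0$ with $2m$ components.

We again used $m$ pinches, so $\Gamma\leadsto U_0$. By Lemma~\ref{lem:double}, $D(\Gamma)\leadsto D(U_0)$, and $D(U_0)$ is a standard unlink.
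\end{proof}

\begin{Cor}\label{cor:classical}
For all $\varphi$ and all odd $N\geq 1$, the knot $\Lambda_{\varphi,N}$ has $\tb=-1$ and $\rot=0$.
\end{Cor}

\begin{proof}
For $N=1$, this follows from Proposition~\ref{prop:disk} and \eqref{eq:tb}. Increasing $N$ does not affect the cusps or their orientations. The two copies of each arc of $T_\varphi$ are oppositely oriented, as we saw in Section~\ref{sec:clause}. So each additional crossing of $T_\varphi$ gives four crossings whose signs add up to zero, and the writhe is unchanged.
\end{proof}

\subsection{Linearized LCH of $\Lambda_\varphi$}
\label{sec:obstruction}

We call the tangle
$$
(O^-)^{\sqcup m}\,\big((T^-)^{\sqcup m}\,\beta\big)^{(2)}
$$
the \textit{left part} of $\Lambda_{\varphi,N}$. It contains no right cusp.

\begin{Prop}\label{prop:obstruction}
Suppose that $\varphi$ is not satisfiable. Let $\Lambda$ be a Legendrian knot with a simple front which begins with the left part of $\Lambda_{\varphi,N}$. Then every augmentation $\eps$ satisfies
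$$
\dim LCH^\eps(\Lambda)\ge 4N-192 .
$$
\end{Prop}

\begin{proof}
The $2$-copy of a band is a block of four strands, which we call a \textit{literal block}. We claim that, at the beginning of $\beta^{(2)}$, every clause has a literal block with $h\neq0$. We follow one clause from the left, using Lemma~\ref{lem:blocks} at each step.

Just after the twist $\sigma_1^2$ in $O^-$, the top two strands have $W(1,2)=0$, because they have just crossed. So they form a block with $h=2$. The tangle $Y$ consists of a left cusp and of crossings inside this block, hence the resulting block of four strands also has $h=2$. One of its two pairs, say $E$, must then have $h(E)\ne0$.

The pair $E$ enters a copy of $(J^-)^{(2)}$. This tangle begins with the $2$-copy of a left cusp, which creates four strands below $E$. Let $F$ be the upper two of them. At this point the new strands have only crossed each other, so the half-disk counts between $E$ and $F$ vanish. Therefore $d_{E\cup F}=d_E\oplus d_F$ and $h(E\cup F)\ne0$. The rest of $(J^-)^{(2)}$ is $Y^{(2)}$, which consists of left cusps and crossings inside the block $E\cup F$. It produces a block of eight strands with $h\neq0$. This block is the union of two literal blocks, so one of them has $h\ne0$, as claimed.

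Select such a literal block in each clause. If no two selected literals were opposite, we could make all of them true, and $\varphi$ would be satisfiable. So two selected blocks $A$ and $B$ carry opposite literals, and $\beta^{(2)}$ contains an $N$-fold interlacing of $A$ and $B$. Until this interlacing, they only take part in exchanges with other blocks, and by Lemma~\ref{lem:exchange} these do not change $d_A$ or $d_B$. The numbers $h(A)$ and $h(B)$ are nonzero, and they are even because the blocks have four strands. Proposition~\ref{prop:interlacing} with $k=8$ now gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:knots}}

The knot $\Lambda_\varphi$ was constructed in Section~\ref{sec:construction}, and its classical invariants are given by Corollary~\ref{cor:classical}. If $\varphi$ is satisfiable, then $\Lambda_\varphi$ bounds a decomposable Lagrangian disk by Proposition~\ref{prop:disk} and Section~\ref{sec:fillings}.

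Suppose that $\varphi$ is not satisfiable. We make the front of $\Lambda_\varphi$ simple without changing its left part. By \eqref{eq:tb}, an orientable exact Lagrangian filling would be a disk. By \eqref{eq:seidel}, it would induce an augmentation whose linearized LCH has dimension $1$. But this dimension is at least $4\cdot49-192=4$ by Proposition~\ref{prop:obstruction}. Hence no such filling exists, and Theorem~\ref{thm:knots} is proved. \qed

\begin{Cor}\label{cor:variants}
The following problems are NP-hard:
\begin{enumerate}
\item deciding whether there is a Lagrangian concordance, or an orientable exact Lagrangian cobordism, from one given Legendrian knot to another;
\item for any fixed $g\ge0$, deciding whether a given Legendrian knot has an orientable exact Lagrangian filling of genus $g$.
\end{enumerate}
\end{Cor}

\begin{proof}
If $\varphi$ is satisfiable, capping off all components but one of the unlink in Proposition~\ref{prop:disk} gives a concordance from the standard unknot to $\Lambda_\varphi$. Conversely, an orientable exact cobordism from the standard unknot to $\Lambda_\varphi$ can be capped off to a filling. This proves (1).

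For (2), let $K$ be the positive $(2,2g+1)$ torus knot with maximal $\tb$, which has an orientable exact filling of genus $g$ \cite{EHK}. Take $N=49+2g$, write the word of $K$ after the word of $\Lambda_{\varphi,N}$, and delete the subword $r_1\ell_1$ where they meet. The resulting knot can be pinched to the split union of $\Lambda_{\varphi,N}$ and $K$, so it has a filling of genus $g$ if $\varphi$ is satisfiable. Otherwise, Proposition~\ref{prop:obstruction} shows that all its linearized homologies have dimension at least $8g+4$. As this exceeds $2g+1$, such a filling is excluded by \eqref{eq:seidel}.
\end{proof}

\section{Hardness of symplectic fillability}
\label{sec:manifolds}

\subsection{Contact surgery and Lagrangian disks}

We view $(\R^3,\xi_{\rm std})$ as the complement of a point in $(S^3,\xi_{\rm std})$. A Lagrangian filling in the standard $4$-ball can be assumed to miss the center, and it then misses a generic radius. So a Legendrian knot is Lagrangian slice if and only if it bounds a Lagrangian disk in the ball.

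We use the following results of Conway, Etnyre and Tosun.

\begin{Thm}[\cite{CET}]\label{thm:CET}
Contact $(+1)$-surgery along a Legendrian knot $\Lambda$ in $(S^3,\xi_{\rm std})$ is strongly fillable if and only if $\Lambda$ bounds a Lagrangian disk in the standard $4$-ball. It is Stein fillable if $\Lambda$ bounds a regular Lagrangian disk, and in particular if $\Lambda$ bounds a decomposable one.
\end{Thm}

In one direction, the filling is the complement of a neighborhood of the disk. In the other direction, one attaches to a filling the Weinstein handle which cancels the surgery. This produces a filling of the standard sphere in which $\Lambda$ bounds the cocore of the handle.

\subsection{Proof of Theorem~\ref{thm:manifolds}}

The front of $\Lambda_\varphi$, with the coefficient $+1$, is a surgery diagram for $M_\varphi$ which is computed from $\varphi$ in polynomial time. If $\varphi$ is satisfiable, then $\Lambda_\varphi$ bounds a decomposable disk by Theorem~\ref{thm:knots}, and $M_\varphi$ is Stein fillable by Theorem~\ref{thm:CET}. If $\varphi$ is not satisfiable, then $\Lambda_\varphi$ bounds no Lagrangian disk, and $M_\varphi$ is not strongly fillable.

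Stein fillings are exact, and exact fillings are strong. For the manifolds $M_\varphi$, each of the three notions of fillability is therefore equivalent to the satisfiability of $\varphi$. \qed

\end{document}
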